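\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\abs}{\mathrm{absim}}
\newcommand{\ssi}{\mathrm{ss}}
\newcommand{\si}{\mathrm{sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Rep}{Rep}
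\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Counting representations of virtually free groups]{An elementary count of the representations of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{20C07, 16G99, 05A15}

\begin{abstract}
We give a short proof of Korthauer's formulas for the numbers of absolutely simple and of semisimple representations of a finitely generated virtually free group over a suitable finite field, including the integrality of the counting polynomials. The formulas follow from the average number of embeddings of a fixed module into a randomly glued one. The proof needs no Hall algebras, homological algebra or algebraic geometry.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A finitely generated group $\G$ has only finitely many representations of a given dimension $d$ over a finite field $\F_q$. Write
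\[
r^{\ssi}_d(q),\qquad r^{\si}_d(q),\qquad r^{\abs}_d(q)
\]
for the numbers of isomorphism classes of semisimple, simple and absolutely simple ones. Here \emph{absolutely simple} means simple with only scalar endomorphisms.

M.~Reineke \cite{R} proved that the analogous numbers for quivers are polynomials in $q$. S.~Mozgovoy and Reineke found a closed generating formula for them \cite{MR09} and carried it over to free groups \cite{MR15}. F.~Korthauer extended these results as follows. Call a finite field $K$ \emph{suitable} for $\G$ if the group algebra over $K$ of every finite subgroup of $\G$ is a product of matrix algebras over $K$.

\begin{thm}\label{thm:intro}\footnote{See \cite[Thm.~5.3 and Cor.~5.4]{K}. References to \cite{K} follow the arXiv version of January 2022.}
Let $\G$ be finitely generated and virtually free, and let $\F_q$ be suitable for $\G$. There are polynomials $R^{\abs}_d,R^{\ssi}_d\in\Z[s]$ and $R^{\si}_d\in\Q[s]$ whose values at $q^\alpha$ are $r^{\abs}_d(q^\alpha)$, $r^{\ssi}_d(q^\alpha)$ and $r^{\si}_d(q^\alpha)$ for all $\alpha\geq1$.
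\end{thm}

The full result of \cite{K} treats each dimension vector separately and gives the polynomials by explicit formulas. It is Theorem~\ref{thm:main} below, and the purpose of this paper is to give it a simpler proof.

The only earlier proof we know is the one in \cite{K}, which follows the strategy of \cite{R,MR09,MR15}. It describes the components of the representation schemes as associated fibre spaces in order to count their points. It computes the Euler form of the hereditary algebra $\F_q[\G]$. It then transports an identity from the Hall algebra to a twisted power series ring by an integration map, which rests on Riedtmann's formula. Finally it obtains integrality from GIT moduli spaces and a result proved with $\ell$-adic cohomology \cite[Prop.~6.1]{R}.

We replace the first three steps by one count, Proposition~\ref{prop:moment}. Fix representations of the vertex groups in a graph of groups for $\G$, and glue them at random along the edges. To embed a given module into the result, one chooses an embedding at each vertex and asks for compatibility along each edge. The edge conditions are independent, so the average number of embeddings is a product over the vertices divided by a product over the edges. The series $F$ and the shift operator $\Sh$ of the main theorem can be read off from this quotient. The fourth step is replaced by an expansion in powers of $s^{-1}$.

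The remaining ingredients are known, and we include their short proofs. Lemma~\ref{lem:sieve} is Reineke's identity \cite[Lemma~3.4]{R}, written for embeddings instead of submodules. Lemmas~\ref{lem:galois} and~\ref{lem:logs} are forms of \cite[Lemma~3.2 and Thm.~4.2]{MR09} and \cite[Lemma~5]{M}. That integrality can be read off from the generating formula is noted for free groups in \cite[\S2]{MR15}, and the limit argument in Lemma~\ref{lem:int}(b) is taken from the proof of \cite[Prop.~6.1]{R}. Averaging numbers of embeddings and then inverting is dual to the moment method of Sawin and Wood \cite{SW}. Proposition~\ref{prop:moment} is a linear analogue, for graphs of groups, of the count of injective lifts to a random covering of a graph in \cite{PP}. Related counts for random representations of free groups over $\F_q$ appear in \cite{EPS}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:emb} contains the count of embeddings, and Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:ex} gives two examples. In Section~\ref{sec:dict} we check that our explicit definitions agree with the geometric and homological ones of \cite{K}. That section is not used in the proof.

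\section{Preliminaries}\label{sec:prelim}

\noindent Throughout, $\G$ is a finitely generated virtually free group and $K=\F_q$ is suitable for $\G$. Every finite extension of $K$ is then suitable too. All modules are finite dimensional left modules.

\subsection{Virtually free groups}
We use one structural fact: $\G$ is the fundamental group of a finite connected graph of finite groups.\footnote{See \cite[Thm.~1]{KPS} or \cite[\S II.2.6]{Trees}.} Explicitly, there is a finite connected graph with a spanning tree, there are finite groups $\G_i$ and $\G_j$ for its vertices $i$ and edges $j$, and for each edge $j$ from $j^-$ to $j^+$ there are embeddings
\[
\iota_j\colon\G_j\to\G_{j^-},\qquad \kappa_j\colon\G_j\to\G_{j^+}.
\]
The group $\G$ contains the vertex groups. It is generated by them and by one element $\tau_j$ for each edge, with defining relations
\begin{equation}\label{eq:pres}
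\tau_j\,\iota_j(g)=\kappa_j(g)\,\tau_j\quad(g\in\G_j),\qquad \tau_j=1\quad(j\text{ in the tree}).
\end{equation}
We regard $\G_j$ as a subgroup of $\G$ via $\iota_j$. The letter $v$ stands for a vertex or an edge.

\subsection{Dimension vectors}
Let $\Lambda_v$ be the set of isomorphism classes of simple $K[\G_v]$-modules, and let $\Lambda$ be the disjoint union of all the $\Lambda_v$. For $\lambda\in\Lambda_v$ put
\[
\epsilon_\lambda:=+1\ \text{ if $v$ is a vertex},\qquad \epsilon_\lambda:=-1\ \text{ if $v$ is an edge}.
\]
Choose a diagonal matrix unit $e_\lambda$ in the factor of $K[\G_v]$ belonging to $\lambda$. Then $\lambda$ occurs in a $K[\G_v]$-module $M$ with multiplicity $\dim e_\lambda M$.

For $m\in\N_0^\Lambda$ let $V_v$ be a $K[\G_v]$-module with multiplicities $(m_\lambda)_{\lambda\in\Lambda_v}$. We call $m$ a \emph{dimension vector} if
\[
\iota_j^*V_{j^-}\cong V_j\cong\kappa_j^*V_{j^+}\qquad\text{for every edge }j,
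\]
and we write $\T$ for the set of dimension vectors. For $m\in\T$ all $V_v$ have the same dimension $|m|$, and only finitely many $m$ have a given value of $|m|$.

The conditions defining $\T$ are linear equations, each expressing an edge coordinate as an $\N_0$-linear combination of vertex coordinates. So $\T$ is a monoid. Moreover, if $m,n\in\T$ and $n_\lambda\leq m_\lambda$ for all vertex coordinates, then $m-n\in\T$. Since all the $K[\G_v]$ are split, $\Lambda$ and $\T$ do not change when $K$ is extended.

For a $K[\G]$-module $M$, the element $\tau_j$ is an isomorphism $\iota_j^*M\to\kappa_j^*M$. Hence
\[
\dv M:=(\dim e_\lambda M)_{\lambda\in\Lambda}
\]
lies in $\T$. We write $r^{\ssi}_m(q)$, $r^{\si}_m(q)$ and $r^{\abs}_m(q)$ for the numbers of isomorphism classes of semisimple, simple and absolutely simple $\F_q[\G]$-modules of dimension vector $m$.

\subsection{Gluing}\label{sub:glue}
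Fix $m\in\T$ and modules $V_v$ as above. Let $X_j$ be the non-empty set of $K[\G_j]$-isomorphisms $\iota_j^*V_{j^-}\to\kappa_j^*V_{j^+}$, and put $X:=\prod_jX_j$.

Given $x\in X$, use the $x_j$ with $j$ in the tree to identify all the vertex spaces $V_i$ with a single vector space. Every vertex group acts on this space, and letting $\tau_j$ act by $x_j$ satisfies \eqref{eq:pres}. We obtain a $K[\G]$-module $V_x$ of dimension vector $m$.

A homomorphism from a $K[\G]$-module $N$ to $V_x$ is the same as a family of $K[\G_i]$-homomorphisms $f_i\colon N\to V_i$ such that
\begin{equation}\label{eq:hom}
x_jf_{j^-}=f_{j^+}\tau_j\qquad\text{for every edge }j.
\end{equation}
Indeed, the tree edges say that the $f_i$ are one and the same map, and the other edges say that this map commutes with the $\tau_j$. It is injective if and only if all $f_i$ are.

\subsection{Generating functions}
Let $\OO\subseteq\Q(s)$ be the $\Q[s]$-algebra generated by $s^{-1}$ and all $(s^k-1)^{-1}$, $k\geq1$. We work in the commutative ring of formal series $f=\sum_{m\in\T}f_mt^m$ with $f_m\in\OO$ and $t^mt^n=t^{m+n}$. Substituting $s=q^\alpha$ is a ring homomorphism, written $f\mapsto f(q^\alpha)$. For $f_0=0$ the \emph{plethystic exponential} is
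\[
\Exp f:=\exp\Bigl(\sum_{k\geq1}\frac1k\sum_m f_m(s^k)\,t^{km}\Bigr).
\]
It turns sums into products. If $f_{<d}$ denotes the part of $f$ with $|m|<d$, then
\begin{equation}\label{eq:tri}
(\Exp f)_m=f_m+(\Exp f_{<|m|})_m\qquad(m\neq0).
\end{equation}
So $\Exp$ is a bijection onto the series with constant term $1$. Its inverse is denoted by $\Log$.

Put $g_k:=(s-1)(s^2-1)\cdots(s^k-1)$, with $g_0=1$. For $m\in\T$ define
\begin{equation}\label{eq:F}
F_m:=\prod_{\lambda\in\Lambda}g_{m_\lambda}^{-\epsilon_\lambda},\qquad
\sigma(m):=\sum_{\lambda\in\Lambda}\epsilon_\lambda\binom{m_\lambda}{2},
\end{equation}
and set $F_m:=0$ for $m\in\Z^\Lambda\setminus\T$. The \emph{shift operator} multiplies each coefficient by a power of $s$, namely $\Sh(\sum f_mt^m):=\sum s^{\sigma(m)}f_mt^m$. Finally let
\[
F:=\sum_{m\in\T}F_mt^m,\qquad B:=\Sh^{-1}(F^{-1}).
\]
Both series have constant term $1$.

\section{Counting embeddings}\label{sec:emb}

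\noindent We write $\Inj(N,M)$ for the set of injective module homomorphisms $N\to M$. The whole influence of the group $\G$ on the main theorem is contained in the following count.

\begin{prop}\label{prop:moment}
Let $m\in\T$ and let $X$ be as in Subsection~\ref{sub:glue}. For every $K[\G]$-module $N$ of dimension vector $n$,
\[
\frac1{\#X}\sum_{x\in X}\#\Inj(N,V_x)=q^{\sigma(n)}\,\frac{F_{m-n}(q)}{F_m(q)}.
\]
\end{prop}

\begin{proof}
If $m-n\notin\T$, then $n_\lambda>m_\lambda$ for some $\lambda$ and both sides vanish. So assume $m-n\in\T$. The number of injective linear maps $K^{n_\lambda}\to K^{m_\lambda}$ is
\[
a_\lambda:=\prod_{k=0}^{n_\lambda-1}(q^{m_\lambda}-q^k)=q^{\binom{n_\lambda}2}\,\frac{g_{m_\lambda}(q)}{g_{m_\lambda-n_\lambda}(q)},
\]
and $\GL_{m_\lambda}(K)$ permutes them transitively. As $K[\G_v]$ is split semisimple, a $K[\G_v]$-homomorphism $N\to V_v$ is a family of linear maps between the multiplicity spaces. Hence there are
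\[
A_v:=\prod_{\lambda\in\Lambda_v}a_\lambda
\]
embeddings $N\to V_v$ of $K[\G_v]$-modules, and $\Aut(V_v)$ permutes them transitively.

Now fix one of the $\prod_iA_i$ families of embeddings $f_i\colon N\to V_i$, and choose $x\in X$ uniformly at random. By transitivity, $x_jf_{j^-}$ is uniformly distributed over the $A_j$ embeddings $\iota_j^*N\to\kappa_j^*V_{j^+}$. One of these is $f_{j^+}\tau_j$. So the $j$-th equation in \eqref{eq:hom} holds with probability $1/A_j$. Since the $x_j$ are independent, the average number of embeddings $N\to V_x$ is
\[
\frac{\prod_iA_i}{\prod_jA_j}=\prod_{\lambda\in\Lambda}a_\lambda^{\epsilon_\lambda}=q^{\sigma(n)}\,\frac{F_{m-n}(q)}{F_m(q)}.\qedhere
\]
\end{proof}

Next we recall that a weighted count of embeddings detects the zero module. From now on $L$ runs through a set of representatives of the simple $K[\G]$-modules. The finite division ring $\End(L)$ is a field, and we write $q_L=q^{c_L}$ for its order. For $Q>1$ and for a semisimple module $N\cong\bigoplus_LL^{\oplus b_L}$ put
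\[
w_b(Q):=\prod_{k=1}^b\frac1{1-Q^k},\qquad w(N):=\prod_Lw_{b_L}(q_L).
\]
Sums over $N$ are taken over the isomorphism classes of semisimple modules.

\begin{lem}\label{lem:sieve}
For every $K[\G]$-module $M$, the sum $\sum_Nw(N)\,\#\Inj(N,M)$ equals $1$ if $M=0$ and $0$ otherwise.
\end{lem}

\begin{proof}
Let $h_L$ be the dimension of $\Hom(L,M)$ over $\End(L)$. Almost all $h_L$ vanish, and all of them vanish if and only if $M=0$. A homomorphism $N\to M$ is injective if and only if, for each $L$, its $b_L$ components in $\Hom(L,M)$ are linearly independent over $\End(L)$. So the sum equals
\[
\prod_L\ \sum_{b=0}^{h_L}w_b(q_L)\prod_{k=0}^{b-1}\bigl(q_L^{h_L}-q_L^k\bigr).
\]
Induction on $h$, using $w_{h-1}(Q)=(1-Q^h)\,w_h(Q)$, gives the polynomial identity
\[
\sum_{b=0}^hw_b(Q)\prod_{k=0}^{b-1}(y-Q^k)=w_h(Q)\prod_{k=1}^h(y-Q^k).
\]
At $y=Q^h$ the right hand side is $1$ for $h=0$ and $0$ for $h\geq1$.
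\end{proof}

\begin{cor}\label{cor:product}
We have $\displaystyle B(q)=\prod_L\ \sum_{b\geq0}w_b(q_L)\,t^{b\dv L}$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:sieve} to $M=V_x$, average over $x\in X$ by Proposition~\ref{prop:moment}, and multiply by $F_m(q)$. This gives
\[
\sum_Nw(N)\,q^{\sigma(\dv N)}F_{m-\dv N}(q)=\delta_{m,0}\qquad(m\in\T).
\]
In other words $F(q)^{-1}=\sum_Nw(N)\,q^{\sigma(\dv N)}t^{\dv N}$. Hence $B(q)=\sum_Nw(N)\,t^{\dv N}$, which is the stated product.
\end{proof}

\section{Counting polynomials}\label{sec:main}

\noindent Corollary~\ref{cor:product} involves the simple modules over $\F_q$. We first rewrite it in terms of the absolutely simple modules over the extensions of $\F_q$.

\begin{lem}\label{lem:galois}
For every $L$ we have $\dv L\in c_L\T$. For $k\geq1$ and $m\in\T$,
\[
r^{\abs}_m(q^k)=\sum_{L\,:\ c_L\mid k,\ \dv L=c_Lm}c_L.
\]
\end{lem}

\begin{proof}
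Put $K':=\F_{q^k}$ and $D:=\End(L)$. By the density theorem, $K[\G]$ surjects onto the matrix algebra $\End_D(L)$, whose centre is $D$. So for every $K$-embedding $\varphi\colon D\to K'$, the $K'[\G]$-module $L_\varphi:=K'\otimes_{D,\varphi}L$ is absolutely simple. From $\dim_{K'}e_\lambda L_\varphi=\dim_De_\lambda L$ we get $\dv L=c_L\dv L_\varphi$. Taking $k=c_L$ proves the first claim.

Conversely, let $M$ be an absolutely simple $K'[\G]$-module and let $L\subseteq M$ be a simple $K[\G]$-submodule. Then $M=\sum_{a\in K'}aL$ is a sum of copies of $L$. So $M$ determines $L$, and $K[\G]$ acts on $M$ through $\End_D(L)$. The centre $D$ acts by $K'[\G]$-endomorphisms, hence by scalars, and this determines an embedding $\varphi\colon D\to K'$. Now $M$ and $L_\varphi$ are simple modules over the same matrix algebra $K'\otimes_{D,\varphi}\End_D(L)$, so they are isomorphic.

Thus $(L,\varphi)\mapsto L_\varphi$ is a bijection onto the isomorphism classes of absolutely simple $K'[\G]$-modules. The number of embeddings $\varphi$ is $c_L$ if $c_L\mid k$, and $0$ otherwise.
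\end{proof}

\begin{lem}\label{lem:logs}
We have
\begin{align}
\log B(q)&=\sum_{k\geq1}\frac1{k(1-q^k)}\sum_mr^{\abs}_m(q^k)\,t^{km},\label{eq:logB}\\
\log\sum_mr^{\ssi}_m(q)\,t^m&=\sum_{k\geq1}\frac1k\sum_mr^{\abs}_m(q^k)\,t^{km}.\label{eq:logss}
\end{align}
\end{lem}

\begin{proof}
Let $\theta_1,\theta_2,\ldots$ be rational numbers. Substituting $k=ac_L$ and using Lemma~\ref{lem:galois} gives
\begin{equation}\label{eq:theta}
\sum_L\sum_{a\geq1}\frac{\theta_{ac_L}}a\,t^{a\dv L}=\sum_{k\geq1}\frac{\theta_k}k\sum_mr^{\abs}_m(q^k)\,t^{km}.
\end{equation}
Since $\sum_mr^{\ssi}_m(q)\,t^m=\prod_L(1-t^{\dv L})^{-1}$, the choice $\theta_k=1$ yields \eqref{eq:logss}.

The series $E(z):=\sum_bw_b(Q)z^b$ satisfies $E(Qz)=(1-z)E(z)$. Taking logarithms and comparing coefficients gives Euler's identity
\[
\log E(z)=\sum_{a\geq1}\frac{z^a}{a(1-Q^a)}.
\]
By Corollary~\ref{cor:product}, $\log B(q)$ is therefore the left hand side of \eqref{eq:theta} for $\theta_k=(1-q^k)^{-1}$. This is \eqref{eq:logB}.
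\end{proof}

Call an element of $\OO$ \emph{integral at infinity} if its Laurent expansion in $s^{-1}$ lies in $\Z(\!(s^{-1})\!)$. These elements form a ring, which contains $s^{\pm1}$ and all $g_k^{\pm1}$. We use the same term for a series all of whose coefficients have this property.

\begin{lem}\label{lem:int}\mbox{}
\begin{enumerate}
\item[(a)] A series $f$ with $f_0=0$ is integral at infinity if and only if $\Exp f$ is.
\item[(b)] If $R\in\OO$ is integral at infinity and $R(q^\alpha)\in\Z$ for all $\alpha\geq1$, then $R\in\Z[s]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $f$ is integral at infinity. Each coefficient of $\Exp f$ is a polynomial in finitely many $f_n(s^k)$, so it depends continuously on finitely many $f_n$ in the $s^{-1}$-adic topology. As $\Z(\!(s^{-1})\!)$ is closed in $\Q(\!(s^{-1})\!)$, we may assume that $f$ is a finite sum of terms $as^kt^n$ with $a,k\in\Z$. Then $\Exp f$ is the product of the series $(1-s^kt^n)^{-a}$, whose coefficients lie in $\Z[s^{\pm1}]$. The converse now follows from \eqref{eq:tri} by induction on $|m|$.

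(b) Write $R=P+\rho$, where $P\in\Z[s]$ and the rational function $\rho$ vanishes at infinity. The numbers $\rho(q^\alpha)$ are integers tending to $0$. So $\rho$ has infinitely many zeros, and $\rho=0$.
\end{proof}

\begin{thm}[Korthauer]\label{thm:main}\footnote{This is \cite[Thm.~5.3]{K}; see Section~\ref{sec:dict} for the comparison of notation. In the arXiv version the last $r^{\ssi}_m$ is misprinted as $r^{\abs}_m$.}
Let $\G$ be a finitely generated virtually free group and let $\F_q$ be suitable for $\G$. The series
\[
R^{\abs}:=(1-s)\Log\bigl(\Sh^{-1}(F^{-1})\bigr),\qquad R^{\ssi}:=\Exp\bigl(R^{\abs}\bigr)
\]
have coefficients in $\Z[s]$. For all $m\in\T$ and $\alpha\geq1$,
\[
R^{\abs}_m(q^\alpha)=r^{\abs}_m(q^\alpha),\qquad R^{\ssi}_m(q^\alpha)=r^{\ssi}_m(q^\alpha).
\]
\end{thm}

\begin{proof}
By definition $B=\Exp\bigl(R^{\abs}/(1-s)\bigr)$, that is,
\[
\log B=\sum_{k\geq1}\frac1{k(1-s^k)}\sum_nR^{\abs}_n(s^k)\,t^{kn}.
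\]
Put $s=q^\alpha$ and subtract \eqref{eq:logB} for the suitable field $\F_{q^\alpha}$. For $m\neq0$ the coefficient of $t^m$ gives
\[
\sum_{(k,n)\,:\ kn=m}\frac{R^{\abs}_n(q^{\alpha k})-r^{\abs}_n(q^{\alpha k})}{k(1-q^{\alpha k})}=0.
\]
The terms with $k>1$ have $|n|<|m|$. Induction on $|m|$, for all $\alpha$ at once, shows that $R^{\abs}_m(q^\alpha)=r^{\abs}_m(q^\alpha)$. For $m=0$ both sides are zero. Now \eqref{eq:logss} for $\F_{q^\alpha}$ says that $R^{\ssi}(q^\alpha)=\sum_mr^{\ssi}_m(q^\alpha)\,t^m$.

By \eqref{eq:F} the series $F$ is integral at infinity. Since $F_0=1$, so are $F^{-1}$ and $B$. By Lemma~\ref{lem:int}(a), so are $R^{\abs}$ and $R^{\ssi}$. Their coefficients take integer values at all $q^\alpha$, so they lie in $\Z[s]$ by Lemma~\ref{lem:int}(b).
\end{proof}

The simple modules are now counted as in \cite[Cor.~5.4]{K}. Let $\mu$ be the M\"obius function.

\begin{cor}\label{cor:simple}
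For $n\in\T$ and $c\geq1$, the polynomial
\[
\frac1c\sum_{\gamma\mid c}\mu(\gamma)\,R^{\abs}_n(s^{c/\gamma})\in\Q[s]
\]
counts, at $s=q^\alpha$, the simple $\F_{q^\alpha}[\G]$-modules of dimension vector $cn$ whose endomorphism field has degree $c$ over $\F_{q^\alpha}$. For $m\neq0$, the sum of these polynomials over all $(c,n)$ with $cn=m$ takes the value $r^{\si}_m(q^\alpha)$ at $q^\alpha$.
\end{cor}

\begin{proof}
Apply M\"obius inversion in $k$ to Lemma~\ref{lem:galois} for the field $\F_{q^\alpha}$.
\end{proof}

Summing over $|m|=d$ gives Theorem~\ref{thm:intro}. We have used only the presentation \eqref{eq:pres} and the fact that the $K[\G_v]$ are products of matrix algebras over $K$. So the proof applies word for word to the fundamental algebra of a finite graph of split semisimple $K$-algebras, the more general setting mentioned in \cite[\S\S2.1 and 5]{K}.

\section{Examples}\label{sec:ex}

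\begin{ex}
The free group of rank $a$ has one vertex, $a$ loops and trivial groups $\G_v$. Here $\T\cong\N_0$, $F_d=g_d^{a-1}$ and $\sigma(d)=(1-a)\binom d2$, and Theorem~\ref{thm:main} becomes \cite[Thm.~1.2]{MR15}. For $a=1$ we get $B=1-t$ and $R^{\abs}=(s-1)t$, as expected for the group $\Z$.
\end{ex}

\begin{ex}
Let $\G=C_2*C_2$ and let $q$ be odd. Let $m$ have all four vertex coordinates equal to $1$, so that its edge coordinate is $2$. There are four dimension vectors $n$ with $|n|=1$, and
\[
F_n=\frac1{s-1},\qquad\sigma(n)=0,\qquad F_m=\frac{s+1}{(s-1)^2},\qquad\sigma(m)=-1.
\]
By Proposition~\ref{prop:moment}, a one-dimensional module has on average $(q-1)/(q+1)$ embeddings into $V_x$. This is $q-1$ times the probability that two random lines in $\F_q^2$ coincide.

The vector $m$ is the sum of an ordered pair of the vectors $n$ in four ways. Hence
\[
B_m=\frac{s(3-s)}{(s-1)^2},\qquad(\log B)_m=B_m-\frac2{(s-1)^2}=\frac{s-2}{1-s}.
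\]
As $m$ is not a proper multiple of a dimension vector, $R^{\abs}_m=s-2$. This agrees with \cite[\S6.2]{K}.
\end{ex}

\section{Comparison of definitions}\label{sec:dict}

\noindent Let $\Rep_d$ be the $K$-scheme of homomorphisms $\G\to\GL_d$. In \cite{K} a dimension vector is a connected component of some $\Rep_d$ that has a rational point, and addition comes from direct sums. The series $F$ and the operator $\Sh$ are defined there by
\begin{equation}\label{eq:orig}
\Sh(t^m)=s^{(\langle m,m\rangle-\mathbb Y(m))/2}\,t^m,\qquad
F=\Sh\Bigl(\sum_m\frac{P_m}{P_{\GL_{|m|}}}\,t^m\Bigr).
\end{equation}
Here $P_m$ and $P_{\GL_d}=s^{\binom d2}g_d$ are the polynomials counting the points of the component $m$ and of $\GL_d$. The form $\langle-,-\rangle$ is the Euler form $\dim\Hom-\dim\Ext^1$, and $\mathbb Y(m)=\sum_\lambda\epsilon_\lambda m_\lambda$. The following facts are contained in \cite[\S3]{K}. We derive them from the gluing construction, so that nothing in this paper depends on \cite{K}.

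\begin{prop}\label{prop:dict}
For $m\in\T$ let $\Rep_m\subseteq\Rep_{|m|}$ be the locus of representations of dimension vector $m$.
\begin{enumerate}
\item[(a)] The $\Rep_m$ with $|m|=d$ are the connected components of $\Rep_d$. Each is geometrically connected and has a rational point.
\item[(b)] The points of $\Rep_m$ are counted by $P_m=P_{\GL_{|m|}}\,s^{-\sigma(m)}F_m\in\Z[s]$.\footnote{In the second expression for $P_m$ in the arXiv version of \cite[Prop.~3.6(c)]{K}, the exponent $J$ of $P_{\GL_d}$ should be $1$. The first expression there agrees with ours.}
\item[(c)] For $K[\G]$-modules $M$ and $N$ of dimension vectors $m$ and $n$,
\[
\dim\Hom(M,N)-\dim\Ext^1(M,N)=\sum_{\lambda\in\Lambda}\epsilon_\lambda m_\lambda n_\lambda.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Over any extension of $K$, every module $M$ of dimension vector $m$ is isomorphic to some $V_x$. To see this, choose $\G_i$-isomorphisms $f_i\colon M\to V_i$ and define $x$ by \eqref{eq:hom}. Also by \eqref{eq:hom}, the isomorphisms $V_x\to V_y$ are the elements $(h_i)$ of $H:=\prod_i\Aut(V_i)$ with $y_j=h_{j^+}x_jh_{j^-}^{-1}$ for all $j$.

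(a) The rank of an idempotent matrix is locally constant. So the $\Rep_m$ partition $\Rep_d$ into open and closed subsets. Any $V_x$ gives a rational point of $\Rep_m$. Over $\overline K$, the variety $X$ is isomorphic to a product of general linear groups, and conjugating $V_x$ defines a surjective morphism $\GL_d\times X\to\Rep_m$. Hence $\Rep_m$ is geometrically connected.

(b) The actions of $\GL_d(K)$ on $\Rep_m(K)$ and of $H$ on $X$ both have the isomorphism classes of modules as orbits and their automorphism groups as stabilizers. Therefore
\[
\frac{\#\Rep_m(K)}{\#\GL_d(K)}=\frac{\#X}{\#H}=\prod_{\lambda\in\Lambda}\#\GL_{m_\lambda}(K)^{-\epsilon_\lambda}=q^{-\sigma(m)}F_m(q).
\]
The same holds over each $\F_{q^\alpha}$, and $P_m\in\Z[s]$ by Lemma~\ref{lem:int}(b).

(c) The linear map
\[
\partial\colon\bigoplus_i\Hom_{\G_i}(M,N)\to\bigoplus_j\Hom_{\G_j}(\iota_j^*M,\kappa_j^*N),\qquad(f_i)\mapsto(\tau_jf_{j^-}-f_{j^+}\tau_j)
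\]
has kernel $\Hom(M,N)$. An element $(u_j)$ of its target defines an extension of $M$ by $N$, obtained by gluing the $K[\G_i]$-modules $N\oplus M$ along the maps $\left(\begin{smallmatrix}\tau_j&u_j\\0&\tau_j\end{smallmatrix}\right)$. Every extension arises in this way, because it splits over each $\G_i$. An equivalence between two such extensions is given by maps $\left(\begin{smallmatrix}1&f_i\\0&1\end{smallmatrix}\right)$, and it exists exactly when the two elements differ by some $\partial(f_i)$. So the cokernel of $\partial$ and $\Ext^1(M,N)$ have the same cardinality, hence the same dimension. The claim follows by subtracting the dimension of the target of $\partial$ from that of its source.
\end{proof}

Since $\dv$ is additive on direct sums, (a) identifies $\T$ with the monoid of \cite{K}. By (c) we have $\langle m,m\rangle-\mathbb Y(m)=2\sigma(m)$. Together with (b), this shows that \eqref{eq:orig} defines our $\Sh$ and our $F$.

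In \cite{K} one may also replace $\mathbb Y$ by any additive map $\T\to\Z$ of the same parity. This composes $\Sh$ with a ring automorphism $t^m\mapsto s^{\ell(m)}t^m$, where $\ell$ is additive, and that automorphism cancels in $\Sh^{-1}(F^{-1})$. So Theorem~\ref{thm:main} is the main theorem of \cite{K} for every such choice.

\end{document}
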